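\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\La}{\mathcal L}
\newcommand{\Vol}{\mathcal V}
\newcommand{\rh}{\hat\rho}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{General Gauge Five Brane Dynamics With Axions And The\\ Fate Of Small Instanton Transitions In Heterotic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the general homogeneous cosmological solution of a four-dimensional heterotic model containing any number of well separated gauge five branes. Every modulus of every brane is allowed to evolve, 120 per brane for $E_8$ or $SO(32)$, together with all of the axions and both radii of the transverse space. The solution is given in elementary functions, and spatial curvature or a perfect fluid can be included. It follows from a change of variables in which each brane becomes an inverted harmonic oscillator. We obtain the exact condition for a brane to reach zero size, and show that without a potential its coordinate width always increases after a small instanton transition. A fluid can freeze this growth while the effective theory is still valid. A positive potential combined with a rolling axion can instead return the brane to zero size.
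\end{abstract}

\section{Introduction}

A gauge five (G5) brane is a Yang--Mills instanton in four internal dimensions of a heterotic model, together with the gravitational fields it sources \cite{Strominger}. At zero width it is believed to be connected to an M5 brane by a small instanton transition \cite{small}. What the brane does on emerging from such a transition is a question about the dynamics of bundle moduli.

Gray and Lukas derived the kinetic terms for the width and $SU(2)$ orientation of one brane \cite{GL}. Gray, Lukas and Probert then found the first cosmological solutions \cite{GLP}. They kept the width, set the two transverse radii equal and switched off the axions. They listed the inclusion of further moduli, spatial curvature, a gas and potentials as directions for future work, and singled out the axions as a hard problem.

The closest later work is that of Gray \cite{Gray}, who added the moduli which embed one instanton in $SU(3)$ and gave exact solutions in which the embedding changes. He observed that zero size is then reached only for a set of initial conditions of measure zero, and that the K\"ahler potential is the logarithm of the internal volume. For a bulk M5 brane \cite{CGL}, families of solutions with axions were constructed in \cite{CELR}. The transition itself was studied numerically in \cite{BBO}, using two fields with a flat K\"ahler potential. To our knowledge the general solution has not been given even for the one-brane action of \cite{GL}.

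Our results fall into three parts.
\begin{itemize}
\item Firstly, we extend the effective action to any gauge group and any number of separated branes, keeping their positions, widths, orientations and embeddings. The result is encoded in the K\"ahler potential \eqref{K}.
\item Secondly, we solve the cosmological equations of this action for arbitrary initial data, with no field truncated. The solution, \eqref{zeta}--\eqref{back}, is the main result of the paper.
\item Lastly, we determine which conclusions of \cite{GLP} survive. Monotonic growth of the coordinate width does. Its approach to a constant requires the two transverse tori to carry equal kinetic energy, or else the presence of a fluid. The collapse of the transverse space can be prevented by a fluid, and the transition can be undone by a potential.
\end{itemize}

Our approximations are those of \cite{GL,GLP}. The action is derived to first order in $\alpha'$, for branes which are wide compared with $\sqrt{\alpha'}$ but narrow compared with the transverse radii and with their distances from each other and from the orbifold fixed loci. The rest of the bundle and the blow-up modes are ignored. All potentials, including D-terms, are neglected until section IV.C. Given the action, the solution involves no further approximation. We do not describe the microscopic stage of the transition.

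Section II contains the effective action and section III the solutions. Section IV draws conclusions about small instanton transitions and extends the method to potentials.

\section{The four-dimensional effective action}

We use the resolved $Z_8$-I orbifold of \cite{GL,GLP}, whose point group removes the off-diagonal metric and two-form moduli. There are $n$ branes, labelled by $r$, wrapping the torus with K\"ahler modulus $T_3$. The transverse space has coordinate volume $v$ and metric
\begin{equation}
e^{\beta_1}\left[(dx^1)^2+(dx^2)^2\right]+e^{\beta_2}\left[(dx^3)^2+(dx^4)^2\right].
\end{equation}
We write $\beta=\frac12(\beta_1+\beta_2)$, $\gamma=\frac12(\beta_1-\beta_2)$, $\Vol=ve^{2\beta}$ and $q=(2\pi)^2\alpha'/v$. This $q$ is the constant $q_{G5}$ of \cite{GLP}. A brane of physical width $\rho_r$ has coordinate width $\rh_r=e^{-\beta/2}\rho_r$. The positions are collected in two complex $n$-vectors,
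\begin{equation}
Z_1^r=\sqrt{2q}\,(x_r^3+ix_r^4),\qquad Z_2^r=\sqrt{2q}\,(x_r^1+ix_r^2).
\end{equation}

For the remaining moduli we quote a standard result \cite{orbit}. The centred one-instanton moduli space of a simple group $G$, with its $L^2$ metric, is a hyperk\"ahler cone of real dimension $4h^\vee-4$, where $h^\vee$ is the dual Coxeter number. In the complex structure $J$ induced from the transverse space it is the minimal nilpotent orbit in $\mathfrak g_{\mathbb C}$. Dilatations by $\lambda$ act as $N\to\lambda^2N$. The K\"ahler potential is proportional both to $\rh^2$ and to the invariant norm $\|N\|$, and $G$ is transitive on the link $\|N\|=1$.

Each brane is therefore described by a nilpotent matrix $N_r$. We normalise $\|N_r\|=2q\rh_r^2$ and define
\begin{equation}
f=\sum_r\|N_r\|,\qquad X_r=e^{-\beta}\|N_r\|=\frac{8\pi^2\alpha'\rho_r^2}{\Vol},\qquad X=\sum_rX_r .
\end{equation}
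Let $g_C$ be the metric with K\"ahler potential $f$ on the product of the $n$ cones, and let $D$ generate dilatations. Then $\nabla D=1$, $\operatorname{grad}f=2D$, $|D|^2=f$ and $g_C(\,\cdot\,,JD)=\Im\partial f$.

\subsection{Dimensional reduction}

We start from
\begin{equation}
S_{10}\propto\int\sqrt{-g}\,e^{-2\phi_{10}}\Big[R+4(\partial\phi_{10})^2-\tfrac1{12}H^2-2\alpha'\tr F_{MN}F^{MN}\Big],\qquad dH=4\alpha'\tr F\wedge F,
\end{equation}
with $\int\tr F_{ab}F_{ab}=16\pi^2$ for one instanton. The curvature-squared terms are localised at the fixed loci and are omitted. The reduced action has the form
\begin{equation}
S=\frac1{2\kappa_P^2}\int\sqrt{-g}\left[R-\frac{|\partial S|^2}{2(\Re S)^2}-\frac{|\partial T_3|^2}{2(\Re T_3)^2}-\G(\partial\Phi,\partial\Phi)\right],\label{S4}
\end{equation}
where $S$ is the dilaton superfield and $\Phi$ denotes the transverse and brane moduli.

As in \cite{GL,Gray}, the order $\alpha'$ gravitational dressing need not be known. It enters linearly, multiplied by quantities which are constant on the internal space. Only its averages contribute, whichever brane moduli are moving, and they are absorbed in the definition of the closed string moduli. What remains is
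\begin{equation}
\G=\dot\beta^2+\dot\gamma^2+\tfrac12(H_1^2+H_2^2)+(E,E),\qquad (a,b)=\frac{4\alpha'}{\Vol}\int d^4y\,\tr a_cb_c .\label{kin}
\end{equation}
Here $y^a$ are orthonormal transverse coordinates, $E_a=F_{ta}$, and $H_1,H_2$ are the averages of $H_{t12},H_{t34}$.

The $H_i$ are fixed by the Bianchi identity, in the same way as the connection on the space of two-form moduli in \cite{ALPV}. Near the branes write $dx^3\wedge dx^4=d\varpi$ with $\varpi=\frac12(x^3dx^4-x^4dx^3)$. The five-form $d\varpi\wedge H-4\alpha'\varpi\wedge\tr F\wedge F$ is closed, including its components along the parameter space. Its transverse integral is thus a closed one-form, which we call $v\,d\chi_1$. We define $\chi_2$ similarly. Since the transverse field strength is anti-self-dual, this gives
\begin{equation}
H_1=e^{-\beta_1}\dot\chi_1+(E,i_{\ell_2}F),\qquad H_2=e^{-\beta_2}\dot\chi_2+(E,i_{\ell_1}F),\label{Hi}
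\end{equation}
where $\ell_1=(-y^2,y^1,0,0)$, $\ell_2=(0,0,-y^4,y^3)$ and $(i_uF)_c=u^bF_{bc}$.

Now take one instanton, in singular gauge, and measure $y$ from its centre. Put $\ell_\pm=\ell_1\pm\ell_2$ and $\tilde y=(y^1,y^2,-y^3,-y^4)$. We need four facts, none of which depends on $G$.
\begin{enumerate}
\item Anti-self-duality gives $\tr F_{ac}F_{bc}=\frac14\delta_{ab}\tr F_{cd}F_{cd}$, and the mean of $y^2$ in the instanton density is $2\rho_r^2$. Hence $(i_uF,i_uF)$ equals $4qe^{-2\beta}|u|^2$ for constant $u$, and equals $4X_r$ for $u=y,\tilde y,\ell_\pm$.
\item The field $-i_uF$ is a translation zero mode for constant $u$. For $u=y$ and $u=\ell_+=Jy$ it is the zero mode $D$ and $JD$ respectively. By the first fact, the inner product on centred zero modes is $4e^{-\beta}g_C$.
\item The gauge field is invariant under the $SU(2)$ group of rotations which contains $\ell_-$. Therefore $i_{\ell_-}F=-d_A(i_{\ell_-}A)$ is pure gauge, with a parameter which decays at large distance.
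\item The shear mode $i_{\tilde y}F$ is in Coulomb gauge, because $\partial_a\tilde y_b$ is symmetric. Under the same $SU(2)$ it lies in a triplet, while the centred zero modes are singlets and the translations are doublets. It is therefore orthogonal to every zero mode.
\end{enumerate}

The electric field of brane $r$ is the sum of the zero mode $\dot N_r$, a translation mode, the shear $\frac12\dot\gamma\,i_{\tilde y}F$ and a compensator $-d_A\Lambda$. By \eqref{Hi}, only the component of the compensator along $i_{\ell_-}F$ has a source, so we may write it as $\mu_r\,i_{\ell_-}F$. Overlaps between different branes are suppressed by the square of width over separation. Define
\begin{equation}
h_i=e^{-\beta_i}\left(d\chi_i-2\Im\bar Z_i\cdot dZ_i\right),\qquad h_\pm=\tfrac12(h_1\pm h_2).
\end{equation}
The $Z_i$ terms arise from shifting the origin of $\ell_{1,2}$ to the centre of each brane. We then find
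\begin{equation}
\tfrac12(H_1+H_2)=h_+-2e^{-\beta}\Im\partial f,\qquad \tfrac12(H_1-H_2)=h_--2\sum_r\mu_rX_r .
\end{equation}
The part of \eqref{kin} which depends on the $\mu_r$ is $(h_--2\sum\mu_rX_r)^2+4\sum\mu_r^2X_r$. Its stationary value is $h_-^2/(1+X)$, and so
\begin{equation}
\G=d\beta^2+(1+X)\,d\gamma^2+\frac{h_-^2}{1+X}+\left(h_+-2e^{-\beta}\Im\partial f\right)^2+4e^{-\beta}g_C+2\sum_ie^{-\beta_i}|dZ_i|^2 .\label{metric}
\end{equation}
In the regime of validity $X\ll1$, and only the terms up to first order in $\alpha'$ are reliable. We leave \eqref{metric} unexpanded because in this form it is exactly K\"ahler. For one brane with only $\beta$ and $\rh$ varying it is $d\beta^2+8qe^{-\beta}d\rh^2$, which is the metric of \cite{GLP}.

The four-dimensional vector fields have been set to zero. If the rest of the bundle leaves a subgroup of $G$ gauged, this requires the total Noether charge of that subgroup to vanish. That is simply a restriction on the integration constants below.

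\subsection{The K\"ahler potential}

Define $T_i=Y_i+|Z_i|^2+i\chi_i$ with $Y_i=e^{\beta_i}(1+X)$. Then \eqref{S4} follows from
\begin{equation}
K=-\ln(S+\bar S)-\ln(T_3+\bar T_3)-2\ln\left(\sqrt{Y_1Y_2}-f\right),\label{K}
\end{equation}
the scalar metric being $2K_{a\bar b}\,d\Phi^ad\bar\Phi^{\bar b}$.

To check this, note that $\sqrt{Y_1Y_2}-f=e^\beta$. Set $K_0=-\frac12\ln Y_1Y_2$ and $\psi=K_0+\ln f$, so that $e^\psi=X/(1+X)$. Half of the last term in \eqref{K} is $K_0-\ln(1-e^\psi)$, which has the form of Calabi's ansatz \cite{Calabi}. The first two derivatives of $-\ln(1-e^\psi)$ are $X$ and $X(1+X)$. The claim is therefore that
\begin{equation}
\frac14\G=\frac{dX^2}{4X(1+X)}+\frac{1+X}2(g_1+g_2)+Xg_\perp+X(1+X)\,\eta^2,\label{calabi}
\end{equation}
where
\begin{align}
g_i&=\tfrac14(d\ln Y_i)^2+\A_i^2+\frac{|dZ_i|^2}{Y_i}, & \A_i&=-\Im\partial\ln Y_i=-\frac{h_i}{2(1+X)},\nonumber\\
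g_C&=\frac{df^2}{4f}+f\,(g_\perp+\eta_C^2), & \eta_C&=\Im\partial\ln f,\qquad \eta=\eta_C+\tfrac12(\A_1+\A_2).\label{defs}
\end{align}
Substituting \eqref{defs} in \eqref{calabi} and using
\begin{equation}
\frac{dX^2}{X(1+X)}+(1+X)\Big(d\beta+\frac{dX}{1+X}\Big)^2=d\beta^2+X(d\ln f)^2
\end{equation}
reproduces \eqref{metric} term by term.

For one $SU(2)$ brane with $Z_i=0$, the first order expansion of \eqref{K} is the K\"ahler potential of \cite{GL}, with $f=4\alpha'(|C_1|^2+|C_2|^2)$ in the notation of that paper. The relation $K=-\ln\Vol+\dots$ is the one noticed in \cite{Gray}. The leading dependence on the $T_i$ is also familiar from D5--D9 systems \cite{IMR}.

\section{Cosmological solutions including all gauge five brane moduli and axions}

We take
\begin{equation}
ds^2=-e^{6\alpha}d\tau^2+e^{2\alpha}d\Sigma_k^2,\qquad dt=e^{3\alpha}d\tau,
\end{equation}
where $d\Sigma_k^2$ has curvature $k$. We allow a fluid of density $\varrho$, minimally coupled in this frame. From now on a dot means $d/d\tau$.

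In this gauge the scalars follow affinely parametrised geodesics, whatever $\alpha$ does. The fields $S$ and $T_3$ decouple and take the usual dilaton-axion form \cite{CLW},
\begin{equation}
ic_0+c_1\left[\operatorname{sech}(c_2\tau+c_3)+i\tanh(c_2\tau+c_3)\right],
\end{equation}
or its limit with a constant axion. We define the constant $\omega$ by
\begin{equation}
\La\equiv\tfrac14\G(\dot\Phi,\dot\Phi)=\omega^2,
\end{equation}
and take $\omega>0$, since otherwise the $\Phi$ are at rest. Let $\En$ be $4\omega^2$ plus the contributions $c_2^2/2$ of $S$ and $T_3$. The Friedmann equation is
\begin{equation}
\dot\alpha^2=\tfrac16\En-ke^{4\alpha}+\tfrac13\kappa_P^2\varrho\,e^{6\alpha}.
\end{equation}

For $k=\varrho=0$ this gives $e^{3\alpha}\propto|t-t_0|$, with $\tau$ linear in $\ln|t-t_0|$. With either curvature or a fluid of constant $w<1$, it reads $\dot\alpha^2=\frac16\En(1+\Gamma e^{m\alpha})$ for a constant $\Gamma$, where $m=4$ or $m=3(1-w)$ respectively. For $\Gamma>0$ the expanding solution is
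\begin{equation}
e^{-m\alpha/2}=\sqrt\Gamma\,\sinh\left[m\sqrt{\En/24}\;(\tau_\infty-\tau)\right].\label{alpha}
\end{equation}
For $\Gamma<0$ one replaces $\sqrt\Gamma\sinh$ by $\sqrt{-\Gamma}\cosh$. Any other mixture is a single quadrature. It remains to find the geodesics of \eqref{metric}.

\subsection{Linearising the equations of motion}

We adapt the standard lift of geodesics from complex hyperbolic space to a hyperboloid. On $\mathbb C^{n+2}$, with components $V=(V^0,V^1,\vec V)$, introduce the Hermitian form
\begin{equation}
\langle V,V'\rangle=\vec V^{\,*}\!\cdot\vec V'-\tfrac12\left(\bar V^0V'^1+\bar V^1V'^0\right).
\end{equation}
With two auxiliary phases $\theta_i$ define
\begin{equation}
V_i=e^{i\theta_i-\beta_i/2}\,(1,T_i,Z_i),\qquad Q_r=V_1^0V_2^0\,N_r .\label{lift}
\end{equation}
Then $\|Q_r\|=X_r$, and the only constraints on the new variables are
\begin{equation}
\langle V_i,V_i\rangle=-(1+X),\qquad i=1,2.\label{con}
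\end{equation}

Let $\nu_i=\dot\theta_i-\A_i$ and $\nu=\frac12(\nu_1+\nu_2)$, with all forms evaluated on the velocity. Measuring $\dot Q$ with the cone metric, we have
\begin{align}
|\dot Q|^2&=\frac{\dot X^2}{4X}+Xg_\perp+X(\eta+\nu)^2,\\
\langle\dot V_i,\dot V_i\rangle&=-\frac{\dot X^2}{4(1+X)}+(1+X)(g_i-\nu_i^2).
\end{align}
Comparison with \eqref{calabi} gives the identity on which everything rests,
\begin{equation}
\tilde\La\equiv|\dot Q|^2+\frac12\sum_i\langle\dot V_i,\dot V_i\rangle=\La-(\nu-X\eta)^2-\frac{1+X}4(\nu_1-\nu_2)^2 .\label{key}
\end{equation}
Given any path in moduli space, we choose the phases so that
\begin{equation}
\dot\theta_i=\A_i+X\eta .\label{phase}
\end{equation}
The two squares in \eqref{key} then vanish, and so do their first variations. The path is therefore a geodesic if and only if its lift solves the equations of $\tilde\La$ subject to \eqref{con}.

Add $\frac12\sum_i\lambda_i(\langle V_i,V_i\rangle+1+X)$ to $\tilde\La$. The equations of motion are
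\begin{equation}
\ddot V_i=\lambda_iV_i,\qquad \nabla_\tau\dot Q_r=\lambda D_r,\qquad\lambda=\tfrac12(\lambda_1+\lambda_2).\label{eom}
\end{equation}
The second of these gives $\frac12\ddot X=|\dot Q|^2+\lambda X$. Differentiating \eqref{con} twice, we obtain
\begin{equation}
-\lambda_i(1+X)+\langle\dot V_i,\dot V_i\rangle+|\dot Q|^2+\lambda X=0 .\label{twice}
\end{equation}
On averaging over $i$ the terms in $\lambda X$ cancel, leaving
\begin{equation}
\lambda=\tilde\La=\omega^2 .\label{lambda}
\end{equation}
Thus each $Q_r$ is an inverted oscillator on its own cone. It feels the other branes, the radii and the axions only through the constant $\omega$.

\subsection{The general solution}

Choose any values and velocities of the moduli at $\tau=0$. With $\theta_i(0)=0$, equations \eqref{lift} and \eqref{phase} convert them into initial data for $Q_r$ and $V_i$.

We begin with the widths. On a cone, a radial force makes the direction of $Q_r$ run along a unit speed geodesic $\hat Q_r(\vartheta)$ of the link. The angular momentum $L_r=X_r\dot\vartheta_r$ is conserved, and
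\begin{equation}
\frac{d^2}{d\tau^2}\sqrt{X_r}=\omega^2\sqrt{X_r}+\frac{L_r^2}{X_r^{3/2}}.\label{radial}
\end{equation}
These are the polar equations of $\ddot\zeta_r=\omega^2\zeta_r$ for the complex number $\zeta_r=\sqrt{X_r}\,e^{i\vartheta_r}$. Hence
\begin{equation}
\zeta_r=\zeta_r(0)\cosh\omega\tau+\dot\zeta_r(0)\frac{\sinh\omega\tau}{\omega},\qquad X_r=|\zeta_r|^2,\qquad Q_r=|\zeta_r|^2\,\hat Q_r(\arg\zeta_r).\label{zeta}
\end{equation}

Next come the orientations and embeddings. Let $N_0$ be the raising operator of the highest root $\mathfrak{su}(2)$, and scale the norm so that $\|N_0\|=1$. The compact algebra splits into this $\mathfrak{su}(2)$, its centraliser, and a sum of doublets $\mathfrak m$. The link geodesics are
\begin{equation}
\hat Q_r(\vartheta)=\operatorname{Ad}\left[g\,e^{\vartheta(2\xi_1+\xi_2)}\,e^{-\vartheta\xi_1}\right]N_0,\qquad \tfrac12\|\xi_1\|^2+\tfrac14\|\xi_2\|^2=1,\label{link}
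\end{equation}
with constants $g\in G$, $\xi_1\in\mathfrak{su}(2)$ and $\xi_2\in\mathfrak m$ for each brane.

Geodesics of this two-exponential type are known in homogeneous geometry \cite{Dohira}, and the check is short. At $N_0$ the potential $\|N\|$ gives the metric $\frac12\|\delta N\|^2-\frac14|(N_0,\delta N)|^2$. For $\delta N=[\xi_1+\xi_2,N_0]$ this equals $\frac12\|\xi_1\|^2+\frac14\|\xi_2\|^2$. The body velocity of \eqref{link} is $\xi_1+\xi_2'$, where $\xi_2'=\operatorname{Ad}(e^{\vartheta\xi_1})\xi_2\in\mathfrak m$. The body momentum is therefore $\frac14(2\xi_1+\xi_2')$, and the Noether charge is the constant $\frac14\operatorname{Ad}(g)(2\xi_1+\xi_2)$. Since the Killing vectors span each tangent space, conservation of this charge is the geodesic equation. Every initial point and direction is of the form \eqref{link}.

We turn to the radii, axions and positions. Write $V_i=\sqrt{1+X}\,W_i$ and $d\sigma=d\tau/(1+X)$, with $\sigma(0)=0$, and let a prime denote $d/d\sigma$. Then
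\begin{equation}
\ddot V_i=\Big(\frac{d^2}{d\tau^2}\sqrt{1+X}\Big)W_i+(1+X)^{-3/2}\,W_i'' ,
\end{equation}
so \eqref{eom} says that $W_i''$ is proportional to $W_i$. Because $\langle W_i,W_i\rangle=-1$, the coefficient is $\Omega_i^2\equiv\langle W_i',W_i'\rangle$. It is constant, since $\Re\langle W_i,W_i'\rangle=0$, and it may have either sign. Therefore
\begin{equation}
V_i=\sqrt{1+X}\left[W_i(0)\cosh\Omega_i\sigma+W_i'(0)\frac{\sinh\Omega_i\sigma}{\Omega_i}\right].\label{V}
\end{equation}

The relation between the two times is also elementary. With $\Omega^2=\frac12(\Omega_1^2+\Omega_2^2)$ and a subscript $0$ for initial values,
\begin{equation}
\frac{\tanh\Omega\sigma}{\Omega}=\frac{s}{1+X_0+\frac12\dot X_0s},\qquad s=\frac{\tanh\omega\tau}{\omega}.\label{sigma}
\end{equation}
For $\Omega^2<0$ the branch is fixed by continuity. To prove \eqref{sigma}, use \eqref{zeta} to write
\begin{equation}
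d\sigma=\frac{ds}{1+X_0+\dot X_0s+cs^2},\qquad c=|\dot Q_0|^2-\omega^2 .
\end{equation}
The condition $\tilde\La=\omega^2$ reads $\Omega^2=\frac14\dot X_0^2-(1+X_0)c$. If $y$ is the right hand side of \eqref{sigma}, these two relations give $d\sigma=dy/(1-\Omega^2y^2)$, as required.

Finally, the original fields are recovered algebraically:
\begin{equation}
T_i=\frac{V_i^1}{V_i^0},\qquad Z_i=\frac{\vec V_i}{V_i^0},\qquad e^{\beta_i}=\frac1{|V_i^0|^2},\qquad N_r=\frac{Q_r}{V_1^0V_2^0},\qquad \rh_r^{\,2}=\frac{|\zeta_r|^2}{2q\,|V_1^0V_2^0|}.\label{back}
\end{equation}
The constraint \eqref{con} prevents $V_i^0$ from vanishing. As the initial data were arbitrary, \eqref{zeta}--\eqref{back} is the general solution.

The solutions of \cite{GLP} are the case $n=1$, $Z_i=0$, with $V_1=V_2$ and $\zeta$ real. Then $\lambda_1=\lambda_2=\omega^2$, so both $\zeta$ and $V^0=e^{-\beta/2}$ solve the same linear equation. If $\rh$ is not constant we obtain
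\begin{equation}
e^{\beta}\propto\operatorname{sech}^2\omega(\tau-\tau_1),\qquad \rh=\text{const}+\text{const}\times\tanh\omega(\tau-\tau_1).
\end{equation}
Setting $e^{2\omega(\tau-\tau_1)}=|(t-t_0)/T|^{p_{\beta,i}}$ gives their form of the solution.

\section{Conclusions about the dynamics near a small instanton transition and generalisations}

Equation \eqref{zeta} tells us exactly when a brane reaches zero size. Each $X_r$ is a strictly convex function of $\tau$, so there is at most one bounce. The quantity $\varepsilon_r=|\dot\zeta_r|^2-\omega^2|\zeta_r|^2$ is conserved. If $L_r\neq0$, the minimum of $X_r$ is
\begin{equation}
X_r^{\min}=\frac{\sqrt{\varepsilon_r^2+4\omega^2L_r^2}-\varepsilon_r}{2\omega^2}>0 .
\end{equation}
If $L_r=0$ we may take $\zeta_r$ real and positive initially. It then vanishes at a positive $\tau$ if and only if $\dot\zeta_r(0)<-\omega\zeta_r(0)$. This value of $\tau$ must, of course, lie in the range covered by the cosmology.

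The condition $L_r=0$ says that the gauge Noether charge of the brane vanishes. It has codimension $4h^\vee-5$, which is 115 for $E_8$ and $SO(32)$. This makes the measure zero observation of \cite{Gray} precise, and shows that no motion of the axions, radii or other branes can evade it.

\subsection{Evolution after the transition}

A brane which leaves zero size at $\tau=0$ has $\zeta_r=b_r\sinh\omega\tau$ for a constant $b_r>0$. Here $b_r^2$ is the fraction of $\La$ initially carried by its width. The brane never returns to zero size. Since $\hat Q_r$ is constant, $N_r$ changes only by a complex factor, and the embedding of the instanton's $SU(2)$ in $G$ is frozen.

The coordinate width is also monotonic, and for this we need not idealise the starting size as zero. Suppose only that $\dot X_r>2\omega X_r$ at some time, with any value of $L_r$. By \eqref{radial}, the quantity $e^{\omega\tau}(d/d\tau-\omega)\sqrt{X_r}$ is non-decreasing, so the inequality holds at all later times. From \eqref{metric} we have $\dot\beta^2+\dot\gamma^2\le4\omega^2$. Since $\rh_r^2\propto e^\beta X_r$, it follows that
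\begin{equation}
\frac{d\ln\rh_r}{d\tau}>\omega+\frac{\dot\beta}2\ \ge\ \frac{4\omega^2-\dot\beta^2}{8\omega}\ \ge\ \frac{\dot\gamma^2}{8\omega}\ \ge\ 0 .\label{mono}
\end{equation}
The monotonic growth found in \cite{GLP} therefore holds for all values of the other fields, and for any curvature or fluid. The physical width $e^{\beta/2}\rh_r$ can still decrease if the transverse space contracts.

In some solutions of \cite{GLP} the coordinate width levels off while the brane is still narrow. This behaviour is special to their truncation. Take $n=1$ and $\zeta=b\sinh\omega\tau$. Then $\dot Q$ is radial, so $X(\eta+\nu)=0$, and \eqref{phase} gives $\nu_i=0$. Hence $\Omega_i^2=g_i(\Phi',\Phi')$ is non-negative and measures the kinetic energy of $T_i$ and $Z_i$. In particular $|(\ln Y_i)'|\le2\Omega_i$.

Suppose that $\Omega_1\ne\Omega_2$. We have $\Omega^2=\omega^2(1-b^2)$, and \eqref{sigma} gives
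\begin{equation}
2q\rh^2=\frac{X}{1+X}\sqrt{Y_1Y_2}=\frac{b^2}{1-b^2}\,\sinh^2(\Omega\sigma)\sqrt{Y_1Y_2}.
\end{equation}
Differentiating, we find
\begin{equation}
\frac{d\ln\rh}{d\tau}>\frac1{1+X}\left[\sqrt{\frac{\Omega_1^2+\Omega_2^2}2}-\frac{\Omega_1+\Omega_2}2\right]>0.
\end{equation}
In a flat, kinetic dominated, expanding universe the coordinate width therefore grows at least as a fixed power of $t$ for as long as $X\ll1$.

In such a universe $\tau$ is unbounded. After a transition $\sigma$ converges while $X$ grows as $e^{2\omega\tau}$, so both radii $e^{\beta_i}=Y_i/(1+X)$ formally collapse. As in \cite{GLP}, the effective theory always fails eventually.

\subsection{Consequences of a fluid}

A fluid with $w<1$ changes this conclusion. Set $k=0$ and $\alpha(0)=0$, so that $\Gamma$ is the ratio of fluid to kinetic energy at the transition. By \eqref{alpha}, infinite cosmic time corresponds to the finite value $\tau_\infty$, and
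\begin{equation}
\Delta\equiv2\omega\tau_\infty\le\sqrt{\En}\,\tau_\infty=\frac{2\sqrt6}{3(1-w)}\operatorname{arsinh}\Gamma^{-1/2}.
\end{equation}
All moduli therefore converge, and $|\beta_i-\beta_i(0)|\le\sqrt2\,\Delta$ throughout. Using $|\dot\beta|\le2\omega$, the final width obeys
\begin{equation}
\frac{b_r}2\left(1-e^{-\Delta}\right)\le\sqrt{2q}\,e^{-\beta(0)/2}\,\rh_r(\tau_\infty)\le\frac{b_r}2\left(e^{\Delta}-1\right).
\end{equation}

Suppose that $\Delta$ and $\Gamma$ are of order one, and that both transverse radii are initially of order $l\gg\sqrt{\alpha'}$. The final physical width is then of order $b_rl^2/\sqrt{\alpha'}$. For
\begin{equation}
\alpha'/l^2\ll b_r\ll\sqrt{\alpha'}/l
\end{equation}
it lies between the string scale and the transverse size. Provided that the branes remain apart and away from the fixed loci, such solutions stay within the regime of validity for all later times.

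\subsection{Generalisation to potentials}

Let us now add a potential $U$ which depends on the $N_r$ only through $\beta$, and write it as $U(\beta,T_i,Z_i,S,T_3)$. The Lagrangian becomes $\tilde\La-\mathcal U$ with $\mathcal U=\frac12\kappa_P^2e^{6\alpha}U$. Since $e^{-\beta}=|V_1^0V_2^0|$, the new term is a function of the $V_i$ and not of $Q$. The equation for $Q_r$ in \eqref{eom} keeps its form, so \eqref{link} still describes the orientations and embeddings.

The equation for $V_i$ becomes $\ddot V_i=\lambda_iV_i-\operatorname{grad}_i\mathcal U$. Rescaling $V_i$ by $e^\epsilon$ shifts $\beta$ by $-\epsilon$ at fixed $T_i$ and $Z_i$. The left hand side of \eqref{twice} thus gains a term $\partial_\beta\mathcal U$, and \eqref{lambda} is replaced by $\lambda=\La+\partial_\beta\mathcal U$. In cosmic time we obtain the exact equation
\begin{equation}
\frac{d^2\zeta_r}{dt^2}+3\frac{d\alpha}{dt}\frac{d\zeta_r}{dt}=\frac{\kappa_P^2}2\left(\varrho_\Phi+\partial_\beta U\right)\zeta_r ,\label{pot}
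\end{equation}
where $\varrho_\Phi$ is the kinetic energy density of the fields $\Phi$. A brane which has left zero size cannot return to it while $\varrho_\Phi+\partial_\beta U\ge0$.

Potentials of this type arise from any superpotential which depends only on $S$ and $T_3$. Indeed, \eqref{metric} gives $|d\beta|^2=1$, so the last term of \eqref{K} satisfies the no-scale relation $K^{a\bar b}K_aK_{\bar b}=2$. Hence $U=e^{-2\beta}U_0(S,T_3)$, and the sufficient condition for the transition to be permanent is $\varrho_\Phi\ge2U$.

This condition cannot simply be dropped. As a model, take $U_0$ to be a positive constant, with $S$ and $T_3$ at rest, $k=\varrho=0$, $T_1=T_2$ and $Z_i=0$. At zero width $\G=d\beta^2+e^{-2\beta}d\chi^2$. There is then a scaling solution, of the kind studied in \cite{ST},
\begin{equation}
e^\alpha\propto t^{2/3},\qquad e^\beta\propto t,\qquad e^{-\beta}\frac{d\chi}{dt}=\frac1{\sqrt3\,t},\qquad\kappa_P^2U=\frac2{3t^2}.
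\end{equation}
To verify it, note that $e^{3\alpha-2\beta}d\chi/dt$ is constant. In units of $t^{-2}$, the Friedmann equation reads $\frac43=\frac12(1+\frac13)+\frac23$ and the $\beta$ equation reads $-1+2=-\frac13+\frac43$.

On this background the right hand side of \eqref{pot} is $-\zeta/(3t^2)$. To first order in its initial velocity, a brane emerging at $t=t_1$ has
\begin{equation}
\rh\propto\sin\left[\frac{\ln(t/t_1)}{2\sqrt3}\right],
\end{equation}
and it returns to zero size at $t=e^{2\sqrt3\,\pi}t_1$. The full equations are smooth in the real variable $\zeta$, and this zero is simple. It therefore persists in the nonlinear system for all sufficiently small initial velocities. The transverse space expands throughout, so the return is a true shrinking of the brane relative to its surroundings.

Two limitations remain. We have not treated overlapping instantons, whose moduli space is not a product of one-instanton cones, or branes comparable in size to the transverse space. Superpotentials which depend on the $N_r$, such as the Pfaffians used in \cite{BBO}, also fall outside \eqref{pot}, since they exert forces along the link.

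\end{document}
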